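\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\bu{\boldsymbol u}
\newcommand\bv{\boldsymbol v}
\newcommand\bw{\boldsymbol w}
\newcommand\be{\boldsymbol e}
\newcommand\ba{\boldsymbol a}
\newcommand\bb{\boldsymbol b}
\newcommand\bg{\boldsymbol g}
\newcommand\bG{\boldsymbol G}
\newcommand\bV{\boldsymbol V}
\newcommand\nn{\boldsymbol n}
\newcommand\beps{\boldsymbol\varepsilon}
\newcommand\bsigma{\boldsymbol\sigma}
\newcommand\RR{\mathbb R}
\newcommand\dt{\,\mathrm dt}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf Locking and convergence of virtual elements without bubbles for linear poroelasticity in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
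The lowest-order virtual element method for three-field poroelasticity of B\"urger, Kumar, Mora, Ruiz-Baier and Verma avoids locking by means of edge bubbles. The scheme without bubbles is analysed here in two and three dimensions. On quadrilaterals and hexahedra it includes the classical $Q_1$--$P_0$ element. Three results are proved. First, the scheme can fail: on grids arbitrarily close to the uniform one, a smooth displacement is not approximated, even in $L^2$, in the incompressible limit. Second, a random perturbation of the vertices restores the optimal order for displacement and fluid pressure, uniformly in the material parameters. This holds on structured quadrilateral and hexahedral grids, and on a large class of unstructured planar meshes without triangles. Third, with suitable face quadrature weights the scheme is uniformly inf-sup stable on generic Voronoi meshes of well-spaced points, however small their edges and faces are. The unstructured cases use additional nodes only next to the boundary.
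\end{abstract}

\section{Introduction}

Biot's equations couple the deformation of a porous solid to the flow of the fluid that saturates it. Many of their applications involve nearly incompressible materials and irregular grids. The total pressure formulation \cite{LMW,OR} leads to discretisations that do not lock, provided that displacement and total pressure are approximated by a stable Stokes pair; see Ref.~\cite{KZ} for a parameter-robust theory on simplices.

On polygons, B\"urger, Kumar, Mora, Ruiz-Baier and Verma \cite{BKMRV} obtain such a pair by adding one bubble per edge to the vertex values of the displacement. They list three dimensions among the natural extensions of their virtual element method (VEM). For elasticity, Droniou and Kumar \cite{DK} recently proved robustness of a nodal polytopal method with face bubbles. Many computations, however, use vertex values only and average the divergence over each cell \cite{CBP,Coulet,GTP}. We ask whether this cheaper scheme is free of locking.

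The question is older than the VEM. On triangles the scheme is known to lock. On quadrilaterals and hexahedra it includes the $Q_1$--$P_0$, or mean dilatation, element \cite{NPR}, which has checkerboard pressure modes \cite{Sani} and is not uniformly inf-sup stable \cite{BN}. Its displacement nevertheless converges optimally on rectangular grids \cite{JP,P} and on quadrilateral meshes obtained by regular subdivision \cite{PS}. Special stable macroelements exist \cite{St}, and distortion has been observed to help \cite[Sect.~8.10]{BBF}. To our knowledge, it has remained open whether the element converges on all shape-regular meshes, and the effect of random distortion has not been proved. For polygons, Beir\~ao da Veiga and Lipnikov \cite{BL} showed that bubbles can be dropped when three convex cells meet at each vertex. Their result is two-dimensional and excludes short edges. For three-dimensional Voronoi meshes we know only of numerical evidence \cite{CBP}.

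In this paper we give three answers, for the fully discrete time-dependent Biot problem.
\begin{itemize}
\item \emph{The scheme can lock} (Theorem~\ref{th:lock}). Shift the vertices of a uniform grid alternately by $\pm h\ba$, with $\ba\ne0$ as small as desired. For a fixed smooth solution, the $L^2$ error of the displacement stays away from zero whenever the Lam\'e moduli satisfy $\lambda h^2\ge\mu$. In particular, the $Q_1$--$P_0$ element for the Stokes problem does not converge on all shape-regular convex meshes.
\item \emph{Random distortion removes the locking} (Theorem~\ref{th:random}). If the interior vertices are perturbed independently, with bounded densities, all moments of the energy error are of optimal order. This holds on structured grids in two and three dimensions, and on unstructured planar meshes without triangles under a local shape condition.
\item \emph{Generic Voronoi meshes are uniformly stable} (Theorem~\ref{th:vor}). No condition is placed on edge lengths, face areas or Delaunay slivers.
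\end{itemize}
The main difficulty in the second result is that a large random grid contains nearly unstable patches, so that a global inf-sup constant does not give the optimal order. We show instead that a nearly spurious pressure forces many independent algebraic coincidences among the vertices. Local stability constants then have moments of arbitrarily high order. The viewpoint is that of smoothed analysis \cite{ST}.

The paper is organised as follows. Section~\ref{sec:model} states the equations and Section~\ref{sec:vem} the scheme. Section~\ref{sec:error} reduces the error analysis to properties of the discrete divergence. Sections~\ref{sec:lock}--\ref{sec:vor} contain the three results, and Section~\ref{sec:concl} discusses their scope.

\section{The three-field equations of poroelasticity}\label{sec:model}

Let $\Omega\subset\RR^d$, $d\in\{2,3\}$, be a bounded, connected Lipschitz polytope. Its closed sides are divided into two nonempty groups, with unions $\Gamma$ and $\Sigma$. The displacement $\bu$, fluid pressure $p$ and total pressure $\psi$ satisfy, in $\Omega\times(0,T]$,
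\begin{equation}\label{biot}
\begin{gathered}
-\dv\bsigma=\rho\bb,\qquad \bsigma=2\mu\beps(\bu)-\psi\boldsymbol I,\qquad \psi=\alpha p-\lambda\dv\bu,\\
\Big(c_0+\frac{\alpha^2}\lambda\Big)\partial_tp-\frac\alpha\lambda\partial_t\psi-\kappa\Delta p=\ell .
\end{gathered}
\end{equation}
As in Ref.~\cite{BKMRV}, the three fields vanish at $t=0$, and
\[
\bu=0,\quad\nabla p\cdot\nn=0\quad\text{on }\Gamma,\qquad \bsigma\nn=0,\quad p=0\quad\text{on }\Sigma .
\]
The coefficients are constants, with $\lambda\ge\mu>0$, $\kappa>0$ and $\alpha,c_0\ge0$. The fluid viscosity is included in $\kappa$. We consider solutions with $\bu,p\in H^1(0,T;H^2)$ and $\psi\in H^1(0,T;H^1)$.

We write $(\cdot,\cdot)$ for the $L^2(\Omega)$ product, and $\|\cdot\|_s$, $|\cdot|_s$ for Sobolev norms and seminorms. Constants hidden in $\lesssim$ and $\simeq$ depend on $\Omega$ and on the constants in the hypotheses on mesh and stabilisation. They never depend on $h$, $\Delta t$, $\mu$, $\lambda$, $\alpha$, $c_0$ or $\kappa$. Throughout, $h$ is below a threshold with the same dependence.

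\section{Virtual element approximation}\label{sec:vem}

\subsection{Meshes, spaces and degrees of freedom}

A mesh is a partition of $\Omega$ into cells $K$ with the following properties, for a fixed $C_{\mathcal T}$. For $d=2$, faces are straight edges.
\begin{itemize}
\item[(M1)] Each cell is the image of $(0,h)^d$ under a bi-Lipschitz map with constants at most $C_{\mathcal T}$. Its boundary consists of at most $C_{\mathcal T}$ faces. A face is either shared by two cells or contained in a side of $\Omega$.
\item[(M2)] Each face $F$ carries at most $C_{\mathcal T}$ nodes $z\in F$ and functions $\omega_z$ with $|\omega_z|\le C_{\mathcal T}$, $\sum_z\omega_z=1$ and $\sum_z\omega_z(x)z=x$ on $F$.
\end{itemize}
Convex cells with diameter and inradius comparable to $h$ are such bi-Lipschitz images. Small edges and faces are allowed. The nodes are the vertices, unless further nodes are specified. The functions $\omega_z$ are piecewise linear hat functions for $d=2$, and bilinear on the faces of trilinear hexahedra. On a planar face only the quadrature weights $\gamma_{F,z}=\int_F\omega_z$ enter the scheme, as in the nodal mimetic method \cite{BBL}.

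We identify virtual functions with their nodal values. Thus $\bV_h$ consists of the vector-valued nodal functions vanishing on $\Gamma$, and $Q_h$ of the scalar ones vanishing on $\Sigma$. The space $Z_h$ consists of the piecewise constants. We denote nodal interpolation by $I$, and the $L^2$-projection onto $Z_h$ by $\Pi^0$.

\subsection{Projection operators}

For a scalar or vector nodal function $v$, set $v^\partial=\sum_zv_z\omega_z$ on each face, and
\[
\nabla_Kv=\frac1{|K|}\int_{\partial K}v^\partial\otimes\nn,\qquad
\Pi_Kv(x)=\bar v_K+(\nabla_Kv)(x-\bar z_K),
\]
where the bars denote averages over the nodes of $K$. The map $\Pi_K$ reproduces affine functions. Let $\Pi v$ be the resulting piecewise affine function. Its piecewise gradient, symmetric gradient and divergence are written $\nabla_hv$, $\beps_hv$ and $\dv_hv$. Define
\[
s_K(v)^2=h^{d-2}\sum_{z\in\overline K}|v_z-\Pi_Kv(z)|^2,\qquad
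\|v\|_{1,h}^2=\|\nabla_hv\|_0^2+\sum_Ks_K(v)^2 .
\]
By (M1) and (M2),
\begin{equation}\label{nodal}
\|v\|_{1,h}^2\simeq h^{d-2}\sum_K\sum_{z,z'\in\overline K}|v_z-v_{z'}|^2,\qquad
\|v^\partial-\Pi_Kv\|_{L^\infty(\partial K)}\lesssim h^{1-d/2}s_K(v).
\end{equation}
For $v\in H^2(K)$, the Poincar\'e and Sobolev inequalities give an affine $\pi$ with $|v-\pi|_{1,K}+h^{d/2-1}\|v-\pi\|_{L^\infty(K)}\lesssim h|v|_{2,K}$. Since affine functions are reproduced,
\begin{equation}\label{interp}
\begin{gathered}
h^{-1}\|v-\Pi Iv\|_{0,K}+|v-\Pi Iv|_{1,K}+s_K(Iv)\lesssim h|v|_{2,K},\\
\|v-(Iv)^\partial\|_{L^\infty(\partial K)}\lesssim h^{2-d/2}|v|_{2,K}.
\end{gathered}
\end{equation}

Call a face \emph{large} if $|F|\ge c_1h^{d-1}$, with $c_1$ fixed by the next lemma.

\begin{lemma}[Chains of large faces]\label{lem:chain}
If $c_1$ is small enough, any two cells at distance $O(h)$ are joined by a chain of $O(1)$ cells in which consecutive cells share a large face. Every point of $\Gamma$ is within $O(h)$ of a large face contained in $\Gamma$.
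\end{lemma}
\begin{proof}
It suffices to treat cells $K,K'$ whose closures share a point $x$. Both fill a fixed fraction of $B(x,h)$. Only $O(1)$ cells meet $B'=B(x,Ch)$. Let $A$ be the union of those that can be reached from $K$, within this collection, across large faces. If $K'\not\subset A$, the relative isoperimetric inequality of $\Omega$ gives $|\partial A\cap\Omega\cap B'|\gtrsim h^{d-1}$ for a suitable $C$. This set is covered by $O(1)$ faces that are not large, which is impossible for small $c_1$. Similarly, for $x\in\Gamma$ the set $\Gamma\cap B(x,h)$ has measure $\gtrsim h^{d-1}$ and is covered by $O(1)$ faces.
\end{proof}

\begin{lemma}[Korn inequality and consistency]\label{lem:korn}
For all $\bv\in\bV_h$ and all $\boldsymbol\tau\in H^1(\Omega)^{d\times d}$ with $\boldsymbol\tau\nn=0$ on $\Sigma$,
\begin{gather}
\|\Pi\bv\|_0^2+h^d\sum_z|\bv_z|^2+\|\bv\|_{1,h}^2\lesssim\|\beps_h\bv\|_0^2+\sum_Ks_K(\bv)^2,\label{korn}\\
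|(\dv\boldsymbol\tau,\Pi\bv)+(\boldsymbol\tau,\nabla_h\bv)|\lesssim h|\boldsymbol\tau|_1\|\bv\|_{1,h}.\label{cons}
\end{gather}
The analogue of \eqref{cons} holds on $Q_h$, with $\Gamma$ and $\Sigma$ exchanged.
\end{lemma}
\begin{proof}
We use an averaging argument, as in Ref.~\cite{Brenner}. Put $\eta_K^2=\|\beps_h\bv\|_{0,K}^2+s_K(\bv)^2$. If $K$ and $K'$ share a large face $F$, then by \eqref{nodal} the affine map $A=\Pi_K\bv-\Pi_{K'}\bv$ satisfies
\[
\|A\|_{L^\infty(F)}+h|\beps(A)|\lesssim h^{1-d/2}(\eta_K+\eta_{K'}).
\]
Since $|F\cap B(x,r)|\lesssim r^{d-1}$ for all balls, a large face contains $d$ points spanning a simplex of measure $\gtrsim h^{d-1}$. A skew matrix is controlled by its action on a hyperplane. Hence $h|\nabla A|$ obeys the same bound. The argument also applies to $A=\Pi_K\bv$ when $K$ has a large face in $\Gamma$.

Take a smooth partition of unity $\{\chi_j\}$ at scale $h$. Set $A_j=0$ if the support of $\chi_j$ meets $\Gamma$. Otherwise set $A_j=\Pi_K\bv$ for some cell $K$ meeting that support. The function $\tilde\bv=\sum_j\chi_jA_j$ vanishes on $\Gamma$, and Lemma~\ref{lem:chain} gives
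\[
\|\nabla\tilde\bv-\nabla_h\bv\|_0^2+h^{-2}\|\tilde\bv-\Pi\bv\|_0^2\lesssim\sum_K\eta_K^2 .
\]
The Korn and Poincar\'e inequalities for $\tilde\bv$ now yield \eqref{korn}.

For \eqref{cons}, integrate by parts on each cell. Since $\sum_K\int_{\partial K}\boldsymbol\tau\nn\cdot\bv^\partial=0$ and $\int_{\partial K}(\Pi_K\bv-\bv^\partial)\otimes\nn=0$, the expression on the left equals
\[
\sum_K\int_{\partial K}(\boldsymbol\tau-\Pi^0\boldsymbol\tau)\nn\cdot(\Pi_K\bv-\bv^\partial).
\]
The trace and Poincar\'e inequalities and \eqref{nodal} finish the proof.
\end{proof}

\subsection{Discrete bilinear forms and the fully discrete scheme}

Let $S_0^K,S_1^K,S_2^K$ be any symmetric forms with $S_i^K(v,v)\simeq s_K(v)^2$, and let $S_i=\sum_KS_i^K$. Set
\begin{gather*}
a_1^h(\bu,\bv)=2\mu(\beps_h\bu,\beps_h\bv)+\mu S_1(\bu,\bv),\qquad
a_2^h(p,q)=\kappa(\nabla_hp,\nabla_hq)+\kappa S_2(p,q),\\
m^h(p,q)=(\Pi p,\Pi q)+h^2S_0(p,q).
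\end{gather*}
Let $\Delta t=T/N$, $t_n=n\Delta t$ and $\delta_tf^n=(f^n-f^{n-1})/\Delta t$. Write $\bar f^n$ for the mean of $f$ over $(t_{n-1},t_n)$. Starting from zero, we seek $(\bu_h^n,p_h^n,\psi_h^n)\in\bV_h\times Q_h\times Z_h$ such that, for all $\bv\in\bV_h$ and $q\in Q_h$,
\begin{equation}\label{scheme}
\begin{aligned}
a_1^h(\bu_h^n,\bv)-(\psi_h^n,\dv_h\bv)&=(\rho\bb(t_n),\Pi\bv),\\
\Big(c_0+\frac{\alpha^2}\lambda\Big)m^h(\delta_tp_h^n,q)-\frac\alpha\lambda(\delta_t\psi_h^n,\Pi q)+a_2^h(p_h^n,q)&=(\bar\ell^n,\Pi q),\\
\alpha\Pi^0\Pi p_h^n-\lambda\dv_h\bu_h^n&=\psi_h^n .
\end{aligned}
\end{equation}
Up to the treatment of the data, this is the scheme of Ref.~\cite{BKMRV} with the bubbles removed. Introduce the positive semidefinite forms
\[
m_\perp^h(p,q)=m^h(p,q)-(\Pi^0\Pi p,\Pi^0\Pi q),\qquad M^h=c_0m^h+\frac{\alpha^2}\lambda m_\perp^h .
\]
Eliminating $\psi_h^n$ gives
\begin{equation}\label{two}
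\begin{aligned}
a_1^h(\bu_h^n,\bv)+\lambda(\dv_h\bu_h^n,\dv_h\bv)-\alpha(\Pi p_h^n,\dv_h\bv)&=(\rho\bb(t_n),\Pi\bv),\\
M^h(\delta_tp_h^n,q)+\alpha(\dv_h\delta_t\bu_h^n,\Pi q)+a_2^h(p_h^n,q)&=(\bar\ell^n,\Pi q).
\end{aligned}
\end{equation}
After multiplication of the second equation by $\Delta t$, each step is a coercive problem. The scheme is therefore uniquely solvable on every mesh.

\begin{remark}[The $Q_1$--$P_0$ element]\label{rem:q1}
On shape-regular isoparametric multilinear cells, $\nabla_K\bv$ is the mean gradient of the finite element function. The exactly integrated form $2\mu\int\beps(\bu):\beps(\bv)$ equals $a_1^h$ with $S_1^K(\bv,\bv)=2\|\beps(\bv-\Pi_K\bv)\|_{0,K}^2$, which is admissible by Korn's inequality on $K$. Using the exact load adds a term bounded by $Ch\|\rho\bb\|_0\|\bv\|_{1,h}$, of the same size as \eqref{cons}. For $\alpha=0$ our results therefore apply to the classical $Q_1$--$P_0$ element.
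\end{remark}

\section{A priori error estimates}\label{sec:error}

For $\phi\in Z_h$, and for $\bv\in H^2(\Omega)^d$ vanishing on $\Gamma$, define
\begin{gather*}
|\phi|_*=\sup_{0\ne\bw\in\bV_h}\frac{(\phi,\dv_h\bw)}{\|\bw\|_{1,h}},\qquad
\beta_h=\inf_{0\ne\phi\in Z_h}\frac{|\phi|_*}{\|\phi\|_0},\\
\mathcal D_h(\bv)=\min\big\{\|\bw\|_{1,h}:\ \bw\in\bV_h,\ \dv_h(I\bv+\bw)=\Pi^0\dv\bv\big\}.
\end{gather*}
If $\beta_h>0$, the minimiser exists and is linear in $\bv$. By duality and \eqref{interp},
\begin{equation}\label{dual}
\mathcal D_h(\bv)=\sup_{0\ne\phi\in Z_h}\frac{(\phi,\dv\bv-\dv_hI\bv)}{|\phi|_*}\lesssim\beta_h^{-1}h|\bv|_2 .
\end{equation}
We measure the errors by
\begin{align*}
E^2&=\max_n\Big(\mu\|\nabla\bu(t_n)-\nabla_h\bu_h^n\|_0^2+c_0\|p(t_n)-\Pi p_h^n\|_0^2\Big)
+\kappa\Delta t\sum_n\|\nabla p(t_n)-\nabla_hp_h^n\|_0^2,\\
E_\psi&=\mu^{-1/2}\max_n\|\psi(t_n)-\psi_h^n\|_0 .
\end{align*}
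The optimal bound, of order $h+\Delta t$, is
\begin{align*}
\mathcal R={}&h\int_0^T\Big(\mu^{1/2}\|\partial_t\bu\|_2+\mu^{-1/2}\|\partial_t\psi\|_1+(c_0+\alpha^2/\mu)^{1/2}\|\partial_tp\|_2\Big)\dt\\
&+\kappa^{1/2}\big(h\|p\|_{L^2(0,T;H^2)}+\Delta t\|\partial_tp\|_{L^2(0,T;H^2)}\big).
\end{align*}

\begin{theorem}[Fully discrete error estimate]\label{th:error}
If $\beta_h>0$, then
\[
E+\beta_hE_\psi\lesssim\mathcal K:=\mathcal R+\mu^{1/2}\int_0^T\mathcal D_h(\partial_t\bu)\dt .
\]
\end{theorem}
\begin{proof}
Let $\bu_*=I\bu+\bw$, where $\bw$ is the minimiser in $\mathcal D_h(\bu)$, and let
\[
\psi_*=\alpha\Pi^0\Pi Ip-\lambda\dv_h\bu_*=\Pi^0\psi+\alpha\Pi^0(\Pi Ip-p).
\]
The errors $\be^n=\bu_h^n-\bu_*(t_n)$ and $e_p^n=p_h^n-Ip(t_n)$ vanish for $n=0$. They satisfy \eqref{two} with right-hand sides $R_1^n(\bv)$ and $R_2^n(q)$, which we now bound.

The functional $R_1^n$ is the value at $t_n$ of
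\[
R_1(\bv)=-(\dv\bsigma,\Pi\bv)-a_1^h(\bu_*,\bv)+(\psi_*,\dv_h\bv).
\]
By \eqref{interp} and \eqref{cons},
\[
|R_1(\bv)|\lesssim\big(\mu h|\bu|_2+\mu\mathcal D_h(\bu)+h|\psi|_1+\alpha h^2|p|_2\big)\|\bv\|_{1,h}.
\]
Since $R_1$ is linear in the solution, the same bound holds for its time derivative. Hence $R_1^0=0$ and $\sum_n\|R_1^n-R_1^{n-1}\|\lesssim\mathcal K$ in the norm dual to that of $a_1^h$.

Averaging the mass balance over $(t_{n-1},t_n)$, and using $\lambda\dv\bu=\alpha p-\psi$, gives
\begin{align*}
R_2^n(q)={}&c_0\big[(\delta_tp^n,\Pi q)-m^h(I\delta_tp^n,q)\big]-\frac{\alpha^2}\lambda m_\perp^h(I\delta_tp^n,q)\\
&+\frac\alpha\lambda\big((1-\Pi^0)\delta_t(\alpha p-\psi)^n,(1-\Pi^0)\Pi q\big)
-\big[\kappa(\Delta\bar p^n,\Pi q)+a_2^h(Ip^n,q)\big].
\end{align*}
By \eqref{interp} and \eqref{cons}, $|R_2^n(q)|\lesssim A_nM^h(q,q)^{1/2}+B_na_2^h(q,q)^{1/2}$, where
\begin{align*}
A_n&=c_0^{1/2}h^2|\delta_tp^n|_2+\lambda^{-1/2}h\big(\alpha\|\delta_tp^n\|_2+|\delta_t\psi^n|_1\big),\\
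B_n&=\kappa^{1/2}\big(h|\bar p^n|_2+\|\bar p^n-p^n\|_2\big).
\end{align*}
As $\lambda\ge\mu$, we have $\Delta t\sum_nA_n+(\Delta t\sum_nB_n^2)^{1/2}\lesssim\mathcal R$. Put
\[
X^2=\max_n\big(a_1^h(\be^n,\be^n)+\lambda\|\dv_h\be^n\|_0^2+M^h(e_p^n,e_p^n)\big)+\Delta t\sum_na_2^h(e_p^n,e_p^n).
\]
Test the error equations with $\be^n-\be^{n-1}$ and $\Delta t\,e_p^n$, and add them. The coupling terms cancel. Summing over the steps, with summation by parts in the terms containing $R_1^n$, gives $X^2\lesssim\mathcal KX$. The bound for $E$ follows from \eqref{korn} and \eqref{interp}. Finally,
\[
(\psi_h^n-\psi_*(t_n),\dv_h\bv)=a_1^h(\be^n,\bv)-R_1^n(\bv),
\]
and this gives the bound for $E_\psi$, since $\beta_h\lesssim1$.
\end{proof}

It remains to study the discrete divergence. We write
\begin{equation}\label{G}
(\phi,\dv_h\bv)=\sum_z\bv_z\cdot\bG_z(\phi),\qquad \bG_z(\phi)=\sum_K\phi_K\bg_{K,z},\qquad \bg_{K,z}=\int_{\partial K}\omega_z\nn .
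\end{equation}
At interior nodes $\sum_K\bg_{K,z}=0$. On polygons and multilinear cells, $\bg_{K,z}$ is the derivative of $|K|$ with respect to the position of $z$. We denote the jump of $\phi$ across an interior face by $[\phi]_F$. On a face $F\subset\Sigma$ of a cell $K$ we set $[\phi]_F=\phi_K$.

\begin{lemma}[Reduction to jumps]\label{lem:jumps}
For all $\phi\in Z_h$,
\begin{equation}\label{jumps}
\sum_{z\notin\Gamma}|\bG_z(\phi)|^2\lesssim h^{d-2}|\phi|_*^2,\qquad
\|\phi\|_0^2\lesssim|\phi|_*^2+h^d\sum_{F\ \mathrm{interior}}[\phi]_F^2 .
\end{equation}
\end{lemma}
\begin{proof}
For the first bound take $\bv_z=\bG_z(\phi)$, $z\notin\Gamma$, and use \eqref{nodal}. For the second we follow Verf\"urth \cite{V}. Let $\bar\phi$ be the mean of $\phi$. Choose $\bv\in H_0^1(\Omega)^d$, extended by zero, with $\dv\bv=\phi-\bar\phi$ and $|\bv|_1\lesssim\|\phi-\bar\phi\|_0$. Let $\bv_h$ vanish at boundary nodes and equal the mean of $\bv$ over $B(z,h)$ at every other node $z$. The trace, Poincar\'e and Friedrichs inequalities give $\|\bv_h\|_{1,h}^2+h^{-1}\sum_F\|\bv-\bv_h^\partial\|_{0,F}^2\lesssim|\bv|_1^2$. The identity
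\[
\|\phi-\bar\phi\|_0^2=(\phi,\dv_h\bv_h)+\sum_{F\ \mathrm{interior}}[\phi]_F\int_F(\bv-\bv_h^\partial)\cdot\nn
\]
then bounds $\phi-\bar\phi$. Next, fix a smooth $\bv_0$ that vanishes on $\Gamma$ and has $\int_\Omega\dv\bv_0=1$. Since $\int_\Omega\dv_hI\bv_0=1+O(h)$, testing with $I\bv_0$ gives $|\bar\phi|\lesssim|\phi|_*+\|\phi-\bar\phi\|_0$.
\end{proof}

\section{Locking on nearly uniform grids}\label{sec:lock}

Let $\Omega=(0,1)^d$ and $1/h\in\mathbb N$. A \emph{structured grid} consists of the multilinear cells with vertices
\begin{equation}\label{grid}
z_i=h(i+\xi_i),\quad i\in\{0,\dots,1/h\}^d,\qquad |\xi_i|_\infty\le\tfrac1{20},\qquad \xi_i=0\ \text{ if }hi\in\partial\Omega .
\end{equation}
The Jacobian of the map from a cube of side $h$ onto a cell differs from the identity by at most $0.1$ in each entry. Hence (M1) and (M2) hold.

Fix $\ba\ne0$ with $|\ba|_\infty\le1/20$, and with $a_3=0$ if $d=3$. The \emph{alternating grid} is given by
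\[
\xi_i=(-1)^{i_1+i_2}\ba\qquad\text{at all interior vertices.}
\]
Away from the boundary, its cells are congruent convex quadrilaterals, or right prisms over them.

Let $0\ne\bw\in C_c^\infty(\Omega)^d$ be divergence free, with $w_3=0$ if $d=3$. For all values of the parameters,
\begin{equation}\label{exact}
\bu=t\bw,\qquad p=\psi=0
\end{equation}
solves \eqref{biot} with $\rho\bb=-2\mu t\dv\beps(\bw)$ and $\ell=0$. In this section constants may also depend on $\ba$, $\bw$ and $T$.

\begin{theorem}[Locking]\label{th:lock}
There are $c,C>0$ such that, on the alternating grids, the approximation \eqref{scheme} of \eqref{exact} satisfies
\[
\Big(\Delta t\sum_{n=1}^N\|\bu(t_n)-\Pi\bu_h^n\|_0^2\Big)^{1/2}\ge c\min\Big\{1,\frac{\lambda h^2}\mu\Big\}-Ch .
\]
\end{theorem}

The proof uses a modulated checkerboard, the pressure responsible for the instability on uniform grids \cite{BN,JP}. On the alternating grid this pressure also detects the interpolation error of smooth fields, at first order. For the cell $K$ with lowest vertex index $i$, put $\sigma_K=(-1)^{i_1+i_2}$ and $x_K=h(i+(\frac12,\dots,\frac12))$.

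\begin{lemma}[Modulated checkerboard]\label{lem:checker}
Let $\theta=\ba\cdot\nabla\varepsilon_{12}(\bw)$ and $\phi_K=\sigma_K\theta(x_K)$. Then $\theta\ne0$, and
\[
(\phi,\dv_hI\bw)=2h\|\theta\|_0^2+O(h^2),\qquad |\phi|_*\lesssim h .
\]
\end{lemma}
\begin{proof}
We have $(w_1,w_2)=(\partial_2\chi,-\partial_1\chi)$ with $0\ne\chi\in C_c^\infty(\RR^d)$. Thus $2\theta=(\ba\cdot\nabla)(\partial_2^2-\partial_1^2)\chi$, which is nonzero by the Fourier transform. For small $h$ only cells away from $\partial\Omega$ are involved below.

Let $d=2$, and label the vertices of $K$ by $00,10,11,01$. Opposite vertices have the same shift, so the diagonals are the vectors $h(1,1)$ and $h(-1,1)$. The area is half their cross product, so $|K|=h^2$. Differentiating that cross product gives
\begin{equation}\label{quad}
\dv_h\bv|_K=\frac1{2h}\big[(\bv_{11}-\bv_{00})\cdot(1,1)+(\bv_{01}-\bv_{10})\cdot(-1,1)\big].
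\end{equation}
The midpoints of the two diagonals are $x_K\pm\sigma_Kh\ba$. Taylor expansion about them and $\dv\bw=0$ yield
\begin{equation}\label{defect}
\begin{aligned}
\dv_hI\bw|_K&=\varepsilon_{12}(\bw)(x_K+\sigma_Kh\ba)-\varepsilon_{12}(\bw)(x_K-\sigma_Kh\ba)+O(h^2)\\
&=2h\sigma_K\theta(x_K)+O(h^2).
\end{aligned}
\end{equation}
The formula for $(\phi,\dv_hI\bw)$ follows.

Name the cells around the vertex $z=z_i$ by compass directions. By \eqref{quad},
\[
\bG_z(\phi)=\frac h2\big[(1,1)(\phi_{SW}-\phi_{NE})+(-1,1)(\phi_{SE}-\phi_{NW})\big].
\]
Opposite cells have the same sign $\sigma_K$. Therefore
\begin{equation}\label{alt}
\bG_z(\phi)=(-1)^{i_1+i_2}h^d\,\Theta_h(hi)+O(h^{d+1}),
\end{equation}
where $\Theta_h$ consists of difference quotients of $\theta$. It has compact support in $\Omega$ and is bounded in $C^1$ uniformly in $h$. The remainder is zero for $d=2$.

Let $d=3$. The horizontal components contribute to $\dv_h\bv|_K$ the mean of \eqref{quad} over the top and bottom faces. This gives \eqref{defect} and the horizontal part of \eqref{alt}. The vertical component of $\bG_z(\phi)$ is
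\[
-h\,\partial_3\theta(hi)\sum_F\sigma_F\gamma_{F,z}+O(h^4).
\]
The sum is over the four horizontal faces at $z$, each with the sign of its column of cells. Opposite faces are translates of each other, and $z$ occupies opposite corners in them. The Jacobian determinant of a bilinear map is affine, so the weights of opposite corners add up to $h^2/2$. The sum therefore vanishes, and \eqref{alt} holds.

Finally, let $z'$ be the next vertex after $z$ in the first coordinate direction. The sign in \eqref{alt} changes from $z$ to $z'$. Pairing these terms in \eqref{G} gives
\[
|(\phi,\dv_h\bv)|\lesssim h^d\sum_z\big(|\bv_z-\bv_{z'}|+h|\bv_z|\big)\lesssim h\|\bv\|_{1,h},
\]
by \eqref{nodal} and \eqref{korn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lock}]
Write $\langle f\rangle=\Delta t\sum_{n=1}^Nf^n$ and $P^n=\Delta t\sum_{j\le n}p_h^j$. Summing the second equation of \eqref{two} in time gives
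\[
M^h(p_h^n,q)+\alpha(\dv_h\bu_h^n,\Pi q)+a_2^h(P^n,q)=0 .
\]
Take $q=p_h^n$, and add the first equation with $\bv=\bu_h^n$. Since $M^h\ge0$ and $\sum_na_2^h(P^n,P^n-P^{n-1})\ge0$,
\begin{equation}\label{work}
\big\langle a_1^h(\bu_h,\bu_h)+\lambda\|\dv_h\bu_h\|_0^2\big\rangle\le\big\langle(\rho\bb,\Pi\bu_h)\big\rangle .
\end{equation}
In particular $\langle\|\bu_h\|_{1,h}^2\rangle\lesssim1$. By \eqref{interp} and \eqref{cons},
\[
|a_1^h(I\bu,\bv)-(\rho\bb,\Pi\bv)|\lesssim\mu h\|\bv\|_{1,h}.
\]
For $\be=I\bu-\bu_h$ we have $a_1^h(\be,\be)=a_1^h(I\bu,I\bu-2\bu_h)+a_1^h(\bu_h,\bu_h)$. Together with \eqref{work}, this gives
\begin{equation}\label{upper}
\begin{aligned}
\big\langle a_1^h(\be,\be)+\lambda\|\dv_h\bu_h\|_0^2\big\rangle&\le\big\langle(\rho\bb,\Pi\be)\big\rangle+C\mu h\\
&\lesssim\mu\big\langle\|\bu-\Pi\bu_h\|_0^2\big\rangle^{1/2}+\mu h .
\end{aligned}
\end{equation}
On the other hand, Lemma~\ref{lem:checker} gives
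\[
t_nh\lesssim(\phi,\dv_hI\bu(t_n))\lesssim h\|\be^n\|_{1,h}+\|\dv_h\bu_h^n\|_0 .
\]
Squaring, summing and using \eqref{korn}, we find that the left-hand side of \eqref{upper} is $\gtrsim\min\{\mu,\lambda h^2\}$. This proves the theorem.
\end{proof}

\begin{remark}[Stokes flow]
Take $\alpha=0$, and replace the term containing $\lambda$ by the constraint $\dv_h\bu_h=0$. The proof is unchanged, also when $\Gamma=\partial\Omega$, and gives the lower bound $c-Ch$. By Remark~\ref{rem:q1}, the $Q_1$--$P_0$ velocity on the planar alternating grids fails to converge in $L^2$ to the exact velocity for \emph{every} nonzero, smooth, compactly supported flow with constant pressure.
\end{remark}

\section{Optimal convergence on randomly distorted meshes}\label{sec:random}

The connectivity of the mesh and its boundary vertices are now deterministic. The interior vertices are $z=z^0+h\xi_z$, where the vectors $\xi_z$ are independent and have densities bounded by a constant $L$. They need not be centred or identically distributed. We consider two settings.
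\begin{itemize}
\item[(R1)] \emph{Structured grids, $d=2,3$.} The mesh has the form \eqref{grid}, and the nodes are the vertices.
\item[(R2)] \emph{Unstructured meshes, $d=2$.} The edge graph has no cycle of length three, and $|\xi_z|\le1$. Every realisation satisfies (M1) and has edges of length at least $h/C_{\mathcal T}$. Each interior vertex has at least three neighbours, any three of which span a triangle of area at least $h^2/C_{\mathcal T}$. The nodes are the vertices and the midpoints of those interior edges that touch $\partial\Omega$.
\end{itemize}
Setting (R1) includes random perturbations of the alternating grids with any small fixed relative amplitude. Setting (R2) includes unstructured quadrilateral meshes with vertices of varying valence. Constants may now depend on $L$, and on the numbers $r$ and $\epsilon$ below.

\begin{theorem}[Random distortion prevents locking]\label{th:random}
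Assume (R1) or (R2), and let $2\le r<\infty$ and $\epsilon>0$. Then $\beta_h>0$ almost surely, and
\[
(\mathbb E\,E^r)^{1/r}\lesssim\mathcal R,\qquad
(\mathbb E\,\beta_h^{-r})^{1/r}\lesssim h^{-\epsilon},\qquad
(\mathbb E\,E_\psi^r)^{1/r}\lesssim h^{-\epsilon}\mathcal R .
\]
\end{theorem}

For a face $F\not\subset\Gamma$ and $k\ge1$, let $Y_F\in[0,\infty]$ be the best constant in
\begin{equation}\label{Y}
|[\phi]_F|\le Y_F\,h^{1-d}\Big(\sum_{z\notin\Gamma,\ \operatorname{dist}(z,F)\le kh}|\bG_z(\phi)|^2\Big)^{1/2}\qquad\text{for all }\phi\in Z_h .
\end{equation}

\begin{lemma}[Moments of the local stability constants]\label{lem:moments}
For every $r<\infty$ there is $k$, independent of $h$, such that $\mathbb E\,Y_F^r\lesssim1$ for all faces $F\not\subset\Gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:random}, given Lemma~\ref{lem:moments}]
By \eqref{Y} and Lemma~\ref{lem:jumps}, $\beta_h^{-1}\lesssim1+\max_FY_F$. There are $O(h^{-d})$ faces, so $(\mathbb E\,\beta_h^{-r'})^{1/r'}\lesssim h^{-d/r'}$ for every $r'$. Taking $r'\ge\max\{r,d/\epsilon\}$ gives the second estimate.

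The numerator in \eqref{dual} equals $\sum_{F\not\subset\Gamma}[\phi]_F\int_F(\bv-(I\bv)^\partial)\cdot\nn$. By \eqref{interp}, the integral is $\lesssim h^{1+d/2}|\bv|_{2,B_F\cap\Omega}$, where $B_F$ is a deterministic ball of radius $O(h)$ containing the cells adjacent to $F$. These balls have bounded overlap. The Cauchy--Schwarz inequality, \eqref{Y} and \eqref{jumps} give
\[
\mathcal D_h(\bv)^2\lesssim h^2\sum_FY_F^2\,|\bv|_{2,B_F\cap\Omega}^2 .
\]
By Minkowski's inequality, $(\mathbb E\,\mathcal D_h(\bv)^r)^{1/r}\lesssim h|\bv|_2$ for deterministic $\bv$. Hence $(\mathbb E\,\mathcal K^r)^{1/r}\lesssim\mathcal R$ for every $r$. Theorem~\ref{th:error} and H\"older's inequality give the other two estimates.
\end{proof}

It suffices to prove Lemma~\ref{lem:moments} for interior faces. Indeed, let $F\subset\Sigma$ be a face of $K$. Choose a vertex $z$ within $O(h)$ of $F$ in the relative interior of the same side. Then $|\sum_{K'}\bg_{K',z}|=\int_\Sigma\omega_z\gtrsim h^{d-1}$, and so
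\[
|\phi_K|\lesssim h^{1-d}|\bG_z(\phi)|+\sum_{K'\ni z}|\phi_{K'}-\phi_K| .
\]
The last sum is bounded by $O(1)$ nearby interior jumps, and we enlarge $k$ accordingly.

In the rest of this section we rescale to $h=1$. We use the following consequence of the sublevel estimate of Ref.~\cite{CW}. If $P$ is a fixed nonzero polynomial, evaluated at a random vector with bounded density and range in a fixed bounded set, there are $C,\nu>0$ such that
\begin{equation}\label{sublevel}
\mathbb P(|P|\le t)\le Ct^\nu\qquad\text{for all }t>0 .
\end{equation}

\subsection{Structured grids}

A \emph{block} is a cube of $m^d$ cells, with $m=48$. Let $B(\xi)$ be the Jacobian of the cell volumes of a block with respect to the positions of its inner vertices. Its entries are polynomials in $\xi$. Its transpose maps $\phi$ to the vectors $\bG_z(\phi)$ at the inner vertices, and so annihilates constants.

\begin{lemma}[Generic blocks have no spurious pressures]\label{lem:generic}
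There is $\xi$, vanishing on the boundary of the block, for which $B(\xi)$ has rank $m^d-1$.
\end{lemma}
\begin{proof}
\emph{Step 1: the uniform block.} For $d=2$, the condition $B(0)^T\phi=0$ says that diagonally adjacent cells have equal values. Thus $\phi$ is a constant plus a checkerboard.

For $d=3$, the eight cells at a vertex contain six groups of shape $2\times2\times1$, and the condition says that these groups have equal sums. Adjacent vertices share a group. After subtracting a constant, all such sums therefore vanish. This means that all mixed second differences of $(-1)^{i+j+l}\phi_{ijl}$ vanish. Hence every element of the kernel has the form
\begin{equation}\label{modes}
\phi_{ijl}=c+(-1)^{i+j+l}\big(f_1(i)+f_2(j)+f_3(l)\big).
\end{equation}
In both cases $\dim\ker B(0)^T\le3m-1$.

\emph{Step 2: a second-order condition.} We use a constant rank argument familiar from the rigidity theory of frameworks. Suppose that the maximal rank $\varrho$ of $B(\xi)$, over all $\xi$ vanishing on the boundary, is at most $m^d-2$. It is attained on an open dense set, on which $\ker B(\xi)$ depends smoothly on $\xi$. Let $H_\phi(\xi)$ be the Hessian of $\sum_K\phi_K|K|$ with respect to the inner vertices. Differentiate $B(\xi)w(\xi)=0$ and multiply by $\phi\in\ker B(\xi)^T$. This gives
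\[
H_\phi(\xi)w=0\qquad\text{for all }w\in\ker B(\xi).
\]
Let $\xi\to0$ within that set, choose unit vectors $\phi\in\ker B(\xi)^T$ orthogonal to the constants, and pass to subsequences. We obtain a nonconstant $\phi\in\ker B(0)^T$ such that $H=H_\phi(0)$ vanishes on a subspace of $\ker B(0)$ of codimension $\varrho-\operatorname{rank}B(0)$. By Step 1,
\begin{equation}\label{rank}
\dim H\big(\ker B(0)\big)\le3m-3=141 .
\end{equation}

\emph{Step 3: contradiction for $d=2$.} For $i,j\in\{1,5,\dots,45\}$, let $w^{ij}$ rotate the four vertices of the square $[i,i+1]\times[j,j+1]$ infinitesimally about its centre, and leave all other vertices fixed. By \eqref{quad}, $w^{ij}\in\ker B(0)$.

Let $J_{zy}$ be the value of $\phi$ to the left of the directed edge $zy$ minus its value to the right, with $\phi=0$ outside the block. The shoelace formula gives
\[
\sum_K\phi_K|K|=\frac12\sum_{\text{edges }zy}J_{zy}\,z\times y .
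\]
Take $z=(i+1,j)$ and a displacement $\delta$ supported at the inner vertex $y=(i+2,j)$. Then
\begin{equation}\label{hess}
\delta\cdot Hw^{ij}=\tfrac12J_{zy}\,w_z^{ij}\times\delta_y .
\end{equation}
A checkerboard has $J_{zy}\ne0$, so $Hw^{ij}\ne0$. This vector is supported in $[i-1,i+2]\times[j-1,j+2]$, and these 144 sets are disjoint. This contradicts \eqref{rank}.

\emph{Step 4: contradiction for $d=3$.} After permuting the axes in \eqref{modes}, either $f_3$ is nonconstant, or all three functions are constant with nonzero sum. In the layer of cells with index $l$, the jump across the vertical face over the edge $zy$ of Step 3 is
\[
\pm\big(2f_1(i+1)+f_2(j)+f_2(j-1)+2f_3(l)\big).
\]
For every $(i,j)$ it is thus nonzero in some layer. Place the horizontal rotation $w^{ij}$ on an inner plane of vertices bounding that layer. Let $J_+$ and $J_-$ be the jumps just above and below this plane.

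Under horizontal displacements, the volume of a cell is $\int_0^1\operatorname{area}((1-s)X_0+sX_1)\,\mathrm ds$, where $X_0$ and $X_1$ list its bottom and top vertices. Hence $w^{ij}\in\ker B(0)$. Place a horizontal $\delta$ over $y$ on the same plane, the plane above, or the plane below. Then \eqref{hess} holds with $J_{zy}$ replaced by $(J_++J_-)/3$, $J_+/6$ or $J_-/6$, respectively. The first plane and at least one of the other two are inner planes. Since $(J_+,J_-)\ne0$, we get $Hw^{ij}\ne0$. The 144 supports are again disjoint, contradicting \eqref{rank}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments} under (R1)]
By Lemma~\ref{lem:generic}, some minor $P$ of $B(\xi)$ of order $m^d-1$ is a nonzero polynomial in the vertices of the block. It remains nonzero when the variables on $\partial\Omega$ are set to zero. For $0<t<1$, call a block \emph{good} if $|P|>t$. By \eqref{sublevel}, a block is bad with probability at most $Ct^\nu$. On a good block the smallest nonzero singular value of $B(\xi)$ is $\gtrsim t$, since the entries are bounded.

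Fix an integer $n>r/\nu$. Choose a cube $W\subset\Omega$ with $n(m+1)$ cells per side that contains both cells of $F$. Take $k$ so large that the sum in \eqref{Y} includes all inner vertices of $W$, and let $\zeta$ be the square root of that sum. In each coordinate direction, $W$ contains $n$ parallel slabs of thickness $m$ with disjoint vertex sets. Call a slab good if all blocks in it are good. By independence, the probability that some direction has no good slab is at most $C_nt^{\nu n}$.

Suppose that every direction has a good slab. The blocks of a slab overlap, and slabs of different directions intersect. Hence $\phi$ oscillates by at most $C_n\zeta/t$ on the union of these $d$ slabs. Let $K_0$ be a cell in their intersection. We extend the bound to $W$ by induction on the $\ell^1$ distance of the cell index from that of $K_0$.

A cell $K$ outside the slabs differs from $K_0$ in every coordinate. Its vertex $z$ facing $K_0$ is an inner vertex of $W$, and all other cells at $z$ are closer to $K_0$. Moreover,
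\[
(\phi_K-\phi_{K_0})\bg_{K,z}=\bG_z(\phi)-\sum_{K'\ne K}(\phi_{K'}-\phi_{K_0})\bg_{K',z}.
\]
We have $|\bg_{K,z}|\gtrsim1$. Indeed, $\bg_{K,z}$ is the integral over the reference cube of the cofactor matrix of the cell map, applied to the gradient of the shape function of $z$. Each component of this gradient has a fixed sign. By \eqref{grid}, the diagonal cofactors are at least $0.8$ and the others at most $0.12$ in modulus. Taking the scalar product with the vector of signs gives the lower bound.

The induction shows that $\phi$ oscillates by at most $C_n'\zeta/t$ on $W$. Thus $\mathbb P(Y_F>C_n'/t)\le C_nt^{\nu n}$. Since $\nu n>r$, the $r$-th moment is bounded.
\end{proof}

\subsection{Unstructured meshes}

\begin{proof}[Proof of Lemma~\ref{lem:moments} under (R2)]
Let $R$ be a large integer. Unless marked, constants in this proof are independent of $R$. Choose $k$ so that the sum in \eqref{Y} includes all nodes off $\Gamma$ within $2R+2$ edges of $F$. Let $t>0$ be small, and suppose that $Y_F>t^{-2R-2}$. Then there is $\phi$ with $|[\phi]_F|=1$ and $|\bG_z(\phi)|\le\zeta:=t^{2R+2}$ at all those nodes.

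\emph{Step 1: jumps branch.} Define $J_{zy}=-J_{yz}$ as in Lemma~\ref{lem:generic}. In the region considered, the equations at the midpoints give $|J_{zy}|\lesssim\zeta$ on interior edges touching $\partial\Omega$. At an interior vertex $z$ the jumps sum to zero. Together with the bound on $\bG_z(\phi)$, this gives
\begin{equation}\label{vertex}
\Big|\sum_{y\sim z}J_{zy}\,(1,y-z)\Big|\lesssim\zeta .
\end{equation}
By (R2), any three of the vectors $(1,y-z)\in\RR^3$ are uniformly independent.

Let $m_z=\max_y|J_{zy}|$, and call $zy$ \emph{strong at $z$} if $|J_{zy}|\ge tm_z$. If $m_z\ge t^{2R}$, then at least four edges are strong at $z$. Otherwise \eqref{vertex} would give $m_z\lesssim tm_z+\zeta$, which is false for small $t$. None of these edges touches $\partial\Omega$, because their jumps are at least $\zeta/t$.

\emph{Step 2: the strong edges form almost a square lattice.} Let $\mathcal V_0$ consist of one endpoint of $F$, which is an interior vertex. Obtain $\mathcal V_{j+1}$ from $\mathcal V_j$ by adding the endpoints of all edges strong at a vertex of $\mathcal V_j$. Let $\mathcal G_j$ be the graph formed by these edges, and let $b_j=\#\mathcal V_{j+1}-\#\mathcal V_j$.

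For $j\le2R$ we have $m_z\ge t^j$ on $\mathcal V_j$, so these vertices have degree at least four in $\mathcal G_j$. The graph is connected, plane and free of triangles. Each of its regions $f$, including the unbounded one, therefore has a boundary walk of length $|f|\ge4$. Euler's formula reads $\sum_z(\deg z-4)+\sum_f(|f|-4)=-8$. Hence
\begin{equation}\label{euler}
\sum_{z\in\mathcal V_j}(\deg z-4)+\sum_f(|f|-4)\le3b_j-8,
\end{equation}
with nonnegative terms on the left.

In particular the outer boundary has at most $3b_j$ edges. So $\mathcal G_j$ has Euclidean diameter $\lesssim b_j$, and $\#\mathcal V_{j+1}\lesssim b_j^2$ by (M1). It follows that $(\#\mathcal V_{j+1})^{1/2}-(\#\mathcal V_j)^{1/2}\gtrsim1$, and so $\#\mathcal V_R\gtrsim R^2$. Also $\#\mathcal V_{2R+1}\lesssim R^2$, so $b_j\lesssim R$ for some $j\in[R,2R]$.

Fix this $j$. By \eqref{euler}, only $O(R)$ vertices of $\mathcal G_j$ lie outside $\mathcal V_j$, have degree above four, or lie on a region with $|f|>4$. Degrees are bounded. For large $R$ there are thus $\gtrsim R^2$ regions bounded by a cycle $z_1z_2z_3z_4$ of vertices of $\mathcal V_j$ of degree exactly four.

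\emph{Step 3: each such cycle forces a coincidence.} Take indices modulo four, and let $x_i,y_i$ be the other two neighbours of $z_i$ in $\mathcal G_j$. They are interior vertices. The four edges at $z_i$ are exactly its strong edges. Thus \eqref{vertex} holds for these four terms alone, with right-hand side $O(tm_{z_i})$. By the independence of triples, all four jumps are comparable to $m_{z_i}$.

Write $[x,y,z]$ for the signed area of a triangle. Taking the determinant of this relation with $(1,x_i-z_i)$ and $(1,y_i-z_i)$ gives
\[
\frac{J_{z_iz_{i+1}}}{J_{z_{i-1}z_i}}=\frac{[z_{i-1},x_i,y_i]}{[z_{i+1},x_i,y_i]}+O(t).
\]
The product of the four left-hand sides is one. Hence
\begin{equation}\label{holonomy}
P:=\prod_{i=1}^4[z_{i-1},x_i,y_i]-\prod_{i=1}^4[z_{i+1},x_i,y_i]=O(t).
\end{equation}

We check that $P$ is a nonzero polynomial in the distinct vertices involved. As there are no triangles, $\{x_i,y_i\}$ is disjoint from the cycle and from $\{x_{i+1},y_{i+1}\}$. We cannot have both $\{x_1,y_1\}=\{x_3,y_3\}$ and $\{x_2,y_2\}=\{x_4,y_4\}$, since the paths $z_1x_1z_3$ and $z_2x_2z_4$ would lie on the same side of the cycle and cross. Say $\{x_1,y_1\}\ne\{x_3,y_3\}$. Then the triple $\{z_4,x_1,y_1\}$ occurs in the first product only. Making this triple, and no other, collinear gives $P\ne0$.

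\emph{Step 4: probability.} Only finitely many types of polynomials $P$ occur, and they are translation invariant. By \eqref{sublevel}, each event \eqref{holonomy} has probability at most $Ct^\nu$. From the configurations of Step 3 we can select at least $cR^2$ with disjoint vertex sets. They belong to a deterministic list of $O(R^2)$ configurations near $F$ with $P\not\equiv0$. Independence and a union bound give
\[
\mathbb P\big(Y_F>t^{-2R-2}\big)\le C_R\,t^{c\nu R^2}.
\]
Choosing $R$ with $c\nu R^2>r(2R+2)$ proves the lemma.
\end{proof}

\section{Uniform stability on Voronoi meshes}\label{sec:vor}

Let $\Omega$ be convex, and let the cells $K_i$ be the Voronoi cells in $\Omega$ of sites $y_i\in\Omega$. For a fixed $c_V>0$ we assume the following.
\begin{itemize}
\item[(V1)] Distinct sites are at least $c_Vh$ apart, and every point of $\Omega$ is within $h$ of a site.
\item[(V2)] No point of $\Omega$ belongs to more than $d+1$ closed cells.
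\item[(V3)] The nodes are the vertices, together with the centroids of those interior faces that meet two different sides of $\Omega$. The weights satisfy $\gamma_{F,z}\ge c_V|F|$ for every node $z$ of every face $F$.
\end{itemize}
Condition (V1) implies (M1), and (V2) holds for almost every choice of sites. There are only $O(h^{2-d})$ added nodes, all next to the corners ($d=2$) or edges ($d=3$) of $\Omega$. Some provision of this kind is necessary, because a cell there may have all its vertices on $\Gamma$.

Weights as in (V3) always exist, after decreasing $c_V$. For $d=2$ the hat functions suffice. For $d=3$, let $F$ have $n_F$ nodes, with average $\bar z$, and centroid $x_F$. By Minkowski's inequality for the centroid of a planar convex set, $x_F+\frac12(x_F-\bar z)$ lies in $F$. Write it as a convex combination $\sum_z\vartheta_zz$, and set
\[
\gamma_{F,z}=|F|\Big(\frac1{3n_F}+\frac{2\vartheta_z}3\Big).
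\]
These weights integrate affine functions exactly. To obtain (M2), take the hat functions of any triangulation of $F$ and add to each the constant that produces this integral.

\begin{theorem}[Stability and convergence on Voronoi meshes]\label{th:vor}
Under (V1)--(V3), for $d=2$ and $d=3$, we have $\beta_h\gtrsim1$ and $E+E_\psi\lesssim\mathcal R$.
\end{theorem}
\begin{proof}
\emph{Step 1: every large interior face has a good node.} Call an interior node $z$ \emph{good} if the sites of the cells containing it are the vertices of a uniformly shape-regular simplex of diameter $\simeq h$, of any dimension. An added centroid belongs to two cells and is good. Three sites whose cells share a point lie on a circle of radius at most $h$. By (V1), their triangle has heights at least $c_V^2h/2$. For $d=2$, every interior vertex is therefore good, and an interior edge without an added node has an interior endpoint.

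Let $d=3$, and let $F=\overline K_i\cap\overline K_j$ be large and without an added node. It is a convex polygon with area $\gtrsim h^2$ and diameter $\lesssim h$, so its exterior angles are at most $\pi-c$. They add up to $2\pi$, and at most two vertices of $F$ lie on $\partial\Omega$. As $F$ has $O(1)$ vertices, some interior vertex $z$ has an exterior angle $\vartheta$ with $\sin\vartheta\gtrsim1$.

By (V2), exactly four cells $K_i,K_j,K_k,K_l$ meet at $z$. Let $\pi_F$ be the orthogonal projection along $y_j-y_i$. The two edges of $F$ at $z$ have outer normals $\pi_F(y_k-y_i)$ and $\pi_F(y_l-y_i)$ in the plane of $F$. The lengths of these vectors are heights of the triangles just considered. Hence
\[
|\det(y_j-y_i,y_k-y_i,y_l-y_i)|=|y_j-y_i|\,|\pi_F(y_k-y_i)|\,|\pi_F(y_l-y_i)|\sin\vartheta\gtrsim h^3,
\]
and $z$ is good. The other vertices of $F$ may be dual to arbitrarily flat tetrahedra; we do not use them.

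\emph{Step 2: a positivity identity.} Let $\phi\in Z_h$ have values $\phi_i$. Let $z$ be a good node, and let $o_z$ be the oscillation of $\phi$ over the cells at $z$. There is a vector $\boldsymbol c_z$ with $|\boldsymbol c_z|\lesssim o_z/h$ such that $\boldsymbol c_z\cdot(y_j-y_i)=\phi_i-\phi_j$ for all pairs of these cells. The outer normal of $K_i$ on the face $F_{ij}$ is $(y_j-y_i)/|y_j-y_i|$. Therefore
\[
\boldsymbol c_z\cdot\bG_z(\phi)=\sum_{F_{ij}\ni z}\gamma_{F_{ij},z}\,\frac{(\phi_i-\phi_j)^2}{|y_i-y_j|}.
\]
All terms are nonnegative. For a large face $F$ and its good node $z$, condition (V3) thus gives
\[
[\phi]_F^2\lesssim h^{1-d}|\bG_z(\phi)|\,o_z .
\]

\emph{Step 3: summation.} Let $\mathcal J^2$ be the sum of $[\phi]_F^2$ over the large interior faces. By Lemma~\ref{lem:chain}, both $\sum_zo_z^2$ and the sum of $[\phi]_F^2$ over all interior faces are $\lesssim\mathcal J^2$. Each node serves $O(1)$ faces, so Step 2 and \eqref{jumps} give
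\[
\mathcal J^2\lesssim h^{1-d}\Big(\sum_{z\notin\Gamma}|\bG_z(\phi)|^2\Big)^{1/2}\mathcal J\lesssim h^{-d/2}|\phi|_*\,\mathcal J .
\]
The second bound in \eqref{jumps} now yields $\|\phi\|_0\lesssim|\phi|_*$. The error estimate follows from \eqref{dual} and Theorem~\ref{th:error}.
\end{proof}

\section{Summary and concluding remarks}\label{sec:concl}

Shape regularity does not decide whether the bubbles of Ref.~\cite{BKMRV} can be removed. Without them the method, and with it the $Q_1$--$P_0$ element, locks on grids arbitrarily close to the uniform one. Independent random perturbations of the vertices remove the locking. On generic Voronoi meshes the method is uniformly stable, also in three dimensions and with degenerate edges and faces.

The analysis is restricted to quasi-uniform meshes and constant coefficients. We have not quantified the constants in Theorem~\ref{th:random}, which depend on the density bound $L$, and its estimate for the total pressure loses a factor $h^{-\epsilon}$. Theorem~\ref{th:vor} requires the lower bound on the face weights. Removing these restrictions, and treating unstructured hexahedral meshes, remain open.

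\end{document}
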